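\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SM}{\overline{\mathfrak{M}}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Olog}{\Omega^1_{\log}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

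\title{The Picard group of the moduli space of stable\\ super Riemann surfaces with Ramond punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the moduli superstack of stable super Riemann surfaces of genus $g\ge2$ with $n$ Neveu-Schwarz and $r\ge 6n+20$ Ramond punctures has a finitely generated Picard group, with a rational basis given by the super Hodge bundle, the Neveu-Schwarz cotangent lines, and the boundary divisors. For every $n$ and every even $r\ge6$ we determine which line bundles extend to it from the moduli space of spin curves. In genus zero, for $r\ge8$, we show that Keel's relations fail and that the Picard group is not finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}

Super Riemann surfaces are to the superstring what algebraic curves are to the bosonic string, and in both theories the integrands of perturbation theory are built from sections of line bundles on a moduli space. For curves these line bundles are known. Their study began with Mumford \cite{Mum}, and by the theorems of Harer \cite{Har83} and of Arbarello and Cornalba \cite{AC87}, the Picard group of $\Mb_{g,N}$, $g\ge3$, is freely generated by the Hodge class $\lambda$, the cotangent classes $\psi_i$, and the boundary divisors. The corresponding problem for spin curves was studied by Cornalba \cite{Cor} and solved in large genus by Harer \cite{Har93} and Randal-Williams \cite{RW}.

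The super analogue of $\Mb_{g,N}$ is the moduli superstack $\SM=\SM_{g,n,r}$ of stable super Riemann surfaces with $n$ Neveu-Schwarz (NS) and $r$ Ramond punctures. It was constructed, following Deligne \cite{Del87}, by Felder, Kazhdan, and Polishchuk \cite{FKP} and by Moosavian and Zhou \cite{MZ}. It carries three kinds of \emph{tautological} line bundles: the super Hodge bundle $\Ber_1$, a cotangent line $\Psi_j$ for each NS puncture, and a bundle $\OO(\Delta_i)$ for each boundary component. The super Mumford isomorphism of Voronov \cite{Vor}, extended to $\SM$ in \cite{FKP}, expresses the canonical bundle through them. The question we address is whether they account for all line bundles on $\SM$. We know of no earlier computation of $\Pic(\SM)$ for $g\ge2$.

The question does not reduce to the one for the bosonic reduction $\Sb$ of $\SM$, which is a moduli space of spin curves. A line bundle on $\Sb$ may have many extensions to $\SM$, or none. A projection $\SM\to\Sb$ would provide an extension, but supermoduli spaces are rarely projected, as shown by Donagi and Witten \cite{DW15}, by Corr\^ea, Donagi, and Noja \cite{CDN,CN}, and, with Ramond punctures, by Donagi and Ott \cite{DO} and Wang \cite{Wang}. Those results establish that one cohomology class is nonzero. To find the Picard group one needs whole cohomology groups to vanish.

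We answer the question when there are sufficiently many Ramond punctures. For $g\ge2$ and $r\ge6n+20$, we prove in Theorem \ref{main} that $\Pic(\SM)$ is finitely generated, injects into $\Pic(\Sb)$, and satisfies
\[
\Pic(\SM_{g,n,r})\otimes\Q\;=\;\Q\,\Ber_1\;\oplus\;\bigoplus_{j=1}^n\Q\,\Psi_j\;\oplus\;\bigoplus_i\Q\,\Delta_i .
\]
The image in $\Pic(\Sb)$ can be found under a weaker hypothesis. For $g\ge2$, $r\ge6$, and any $n$, a line bundle on $\Sb$ extends to $\SM$ if and only if a positive power of it is tautological (Theorem \ref{extend}). In particular, the cotangent lines at the Ramond punctures do not extend, and for $g\ge3$ neither does $\lambda$. Among the combinations of these classes, only the multiples of $12\lambda+\sum\psi_{x_i}$ survive, where the sum runs over the Ramond punctures.

In genus zero the opposite happens: every line bundle extends, but not uniquely. For $r\ge8$ none of Keel's linear relations \cite{Keel} among the boundary divisors holds on $\SM_{0,n,r}$, and the Picard group contains a complex vector space of dimension $(n+r)(n+r-3)/2$ (Theorem \ref{zero}). We do not determine $\Pic(\SM)$ in genus one or for small $r$. In particular, the unpunctured case remains open.

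Here is the idea of the proof. The even nilpotent functions on $\SM$ are filtered by the even exterior powers of a bundle $E$ on $\Sb$. A section of $\bigwedge^kE$ is a differential of weight $3/2$ in each of $k$ auxiliary points $z_1,\dots,z_k$ of the curve. We fix the curve, the NS punctures, and the $z_a$, and let the Ramond punctures and the spin structure vary. The section then becomes a multivalued function of the Ramond punctures, of a kind that can be described explicitly. At most three of its variables can have a pole at the same $z_a$ at once, and when there are many variables this forces it to vanish. Section \ref{config} proves this, together with the corresponding statement for $H^1$. In Section \ref{vanishing} we let the curve move and degenerate, and obtain the vanishing of $H^1(\Sb,\bigwedge^kE)$ for even $k\ge4$.

For $k=2$ the same argument works if poles along $z_1=z_2$ are allowed. Donagi and Witten \cite{DW13} found that, on the moduli space of smooth surfaces, such poles encode the first obstruction to splitting. In Section \ref{gluing} we prove a version of their result that holds with punctures and across the boundary. It shows that, modulo the boundary, the Chern classes of line bundles on $\SM$ lie in a space of dimension at most $n+1$. The bundles $\Ber_1$ and $\Psi_j$ already fill this space, and the results follow in Section \ref{picard}.

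\section{Notation and Conventions}

We work over $\C$, and sheaves on stacks are taken in the \'etale topology. A line bundle has rank $(1|0)$; we change the parity of invertible sheaves of rank $(0|1)$ without comment. All punctures are labeled, $r$ is even and positive, and $N=n+r$. We use three kinds of points:
\begin{quote}
$p_1,\dots,p_n$ are the NS punctures, and $P=\sum p_j$;

$x_1,\dots,x_r$ are the Ramond punctures, and $R=\sum x_i$;

$z_1,\dots,z_k$ are auxiliary points, which are not called punctures.
\end{quote}
A \emph{tail} is a rational component meeting the rest of the curve in one node. Multivalued functions have finitely many branches. The \emph{order} of such a function along a prime divisor is the least order of its branches, and may be fractional.

\section{Stable Super Riemann Surfaces}

We use the following results of \cite[Theorem A and Sections 2--4, 6, 7]{FKP}.

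\begin{theorem}[Deligne; Felder, Kazhdan, and Polishchuk]\label{fkp}\leavevmode
\begin{enumerate}
\item $\SM$ is a smooth proper Deligne-Mumford superstack. Its bosonic reduction $\Sb$ parameterizes stable curves $(C,p,x)$ with a rank-one torsion-free sheaf $L$ and an isomorphism $L\cong\mc{H}om(L,\omega_C(R))$. The map $\Sb\to\Mb_{g,N}$ is proper and quasi-finite, and it is \'etale on the locus $S$ of smooth curves.
\item Each node has a miniversal deformation with a single, even, parameter $t$. The node of the underlying curve is smoothed with parameter $t$ if $L$ is locally free there, and with parameter $-t^2$ otherwise. The parameters of the nodes are part of a local coordinate system on $\SM$, and their product defines a canonical normal crossing Cartier divisor $\Delta$.
\item Let $\pi\colon\mc{C}\to\Sb$ be the universal curve, with dualizing sheaf $\omega$ and spin sheaf $\mc{L}$, and put $F=\omega\otimes\mc{L}(P)$. The odd infinitesimal automorphisms of the universal family over $\Sb$ form the sheaf $\mc{A}^-=\mc{H}om(F,\omega)$.
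\end{enumerate}
\end{theorem}

Let $\mc{J}\subset\OO_{\SM}$ be the ideal generated by the odd functions. Since nodes have no odd deformations, $(\mc{J}/\mc{J}^2)^\vee=R^1\pi_*\mc{A}^-$. By duality $\mc{J}/\mc{J}^2$ is the vector bundle
\[
E=\pi_*F,\qquad \operatorname{rk}E=2g-2+n+r/2,
\]
with fibers $H^0(C,F)$. The forms on $\Sb$ with logarithmic poles along the boundary make up the bundle $\Olog=\pi_*\omega^2(P+R)$.

Let $\mc{N}$ be the even part of $\mc{J}$. It is filtered with quotients $\bigwedge^2E,\bigwedge^4E,\dots$. The exponential identifies $\mc{N}$ with the kernel of $(\OO_{\SM}^+)^*\to\OO_{\Sb}^*$. As $\Sb$ is proper, we obtain an exact sequence
\begin{equation}\label{exp}
0\longrightarrow H^1(\mc{N})\longrightarrow\Pic(\SM)\longrightarrow\Pic(\Sb)\longrightarrow H^2(\mc{N}).
\end{equation}

\subsubsection*{Monodromy of spin structures}

Fix a smooth curve $C$, a finite and possibly empty set $Z\subset C$, and a local coordinate at each $z\in Z$. Consider the covering of $(C\setminus Z)^r$ whose fiber over $x$ consists of the isomorphism classes of
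\begin{equation}\label{cover}
\text{square roots $L$ of $\omega_C(R)$, with vectors $\ell_z\in L|_z$ such that $\ell_z^2=dz$ for $z\in Z$.}
\end{equation}
It is the pullback, under an Abel map, of the doubling map of the generalized Jacobian of $(C,Z)$. Hence it is connected and Galois with group $H_1(C\setminus Z,\Z/2)$. A loop described by one of the $x_i$ acts through its homology class, and a small loop around $z$ changes the sign of $\ell_z$. Taking $Z=\emptyset$, we see that $S$ is connected.

\subsubsection*{Tautological line bundles}

Let $\Ber_1$ be the Berezinian of the cohomology of the structure sheaf of the universal supercurve. Let $\Psi_j$ be the pullback of the relative Berezinian by the $j$th NS puncture, and let $\Delta_i$ be the irreducible components of $\Delta$. We call a line bundle on $\SM$ or $\Sb$ \emph{tautological} if it lies in the subgroup generated by $\Ber_1$, the $\Psi_j$, and the $\OO(\Delta_i)$, or by their restrictions.

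On $S$ we have $\Ber_1=\det R\pi_*\OO\otimes(\det R\pi_*\mc{L})^{-1}$ and $\Psi_j=p_j^*\mc{L}$. Since $\pi_*(\omega^2)=12\lambda$ and $\pi_*(R^2)=-\sum\psi_{x_i}$, the Grothendieck-Riemann-Roch theorem gives
\begin{equation}\label{grr}
c_1(\Ber_1)=\tfrac18\Big(12\lambda+\sum_{i=1}^r\psi_{x_i}\Big),\qquad c_1(\Psi_j)=\tfrac12\psi_{p_j}\qquad\text{in }H^2(S,\Q).
\end{equation}

\begin{lemma}\label{top}
Let $g\ge2$ and $r\ge4$. Then $H^1(\Sb,\OO)=H^0(\Sb,\Olog)=0$. The boundary components have linearly independent classes in $H^2(\Sb,\C)$, and $\Ber_1,\Psi_1,\dots,\Psi_n$ have linearly independent classes in $H^1(\Sb,\Olog)$.
\end{lemma}

\begin{proof}
By \cite{AC98}, $H^1(\Mb_{g,N},\Q)=0$, and the classes $\lambda$, $\psi_i$, and the boundary classes are independent in $H^2(\Mb_{g,N},\Q)$, except that for $g=2$ one relation expresses $\lambda$ through the boundary. Thus $H^1(\mc{M}_{g,N},\Q)=0$. Moreover the $\psi$ classes, together with $\lambda$ if $g\ge3$, are independent on $\mc{M}_{g,N}$, and hence on $S$.

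The direct image of the constant sheaf under $S\to\mc{M}_{g,N}$ is $\C\oplus\mathbb{V}$. By \eqref{cover}, the restriction of $\mathbb{V}$ to a fiber $\Conf_r(C\setminus P)$ of $\mc{M}_{g,N}\to\mc{M}_{g,n}$ is the sum of the local systems $\chi^{\boxtimes r}$, for the nontrivial characters $\chi$ of $H_1(C,\Z/2)$. On $C^r$ such a local system has cohomology only in degree $r$, and it remains nontrivial on each divisor $x_i=x_j$ or $x_i=p_j$. By the Gysin sequence it has no $H^0$ or $H^1$ on the fiber. Therefore $H^1(S,\C)=0$, and the two vanishing statements follow from Hodge theory \cite{Del71,Ste}.

The residue sequence now reads
\begin{equation}\label{residue}
0\longrightarrow\bigoplus_i\C\,\Delta_i\longrightarrow H^1(\Sb,\Omega^1)\longrightarrow H^1(\Sb,\Olog).
\end{equation}
So the boundary classes are independent, and a combination of Chern classes that vanishes in $H^1(\Olog)$ vanishes in $H^2(S,\C)$. We conclude by \eqref{grr}.
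\end{proof}

\section{Odd Gluing}\label{gluing}

Let $\mc{C}^\circ\subset\mc{C}$ be the complement of the nodes, and let $q\colon Y_k\to\Sb$ be its $k$th fiber power. This is a smooth irreducible stack, parameterizing spin curves with auxiliary points $z_1,\dots,z_k$. Let $F_a$ be the pullback of $F$ by $z_a$, and put $B=F_1\otimes\dots\otimes F_k$. The sheaf $F$ is Cohen-Macaulay and the nodes have codimension two in $\mc{C}$, so sections of $F$ extend across them. By flat base change and the projection formula, $q_*B=E^{\otimes k}$. The alternating sections form $\bigwedge^kE$.

\subsubsection*{Poles on the diagonal}

For $k=2$, let $\mc{E}_j$ be the sheaf on $\Sb$ of alternating sections of $B$ with a pole of order at most $j$ along $z_1=z_2$, and let $\mc{E}_\infty=\bigcup_j\mc{E}_j$. The order of such a pole is odd. The leading coefficient gives exact sequences
\begin{equation}\label{leading}
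0\longrightarrow\mc{E}_{j-2}\longrightarrow\mc{E}_j\longrightarrow\pi_*\omega^{3-j}(2P+R),\qquad j=1,3,5,\dots,
\end{equation}
where $\mc{E}_{-1}=\bigwedge^2E$. We write $\res$ for the last map when $j=1$, and put $\mc{E}=\res^{-1}(\Olog)\subset\mc{E}_1$.

\begin{lemma}\label{count}
If $g\ge2$, then $\dim H^0(\Sb,\mc{E}_\infty/\mc{E})\le n+1$.
\end{lemma}

\begin{proof}
The coefficients of the double poles at the $p_j$ embed $\mc{E}_1/\mc{E}$ in $\OO^{\oplus n}$. By \eqref{leading}, it suffices to show that $H^0(\mc{C},\omega^{-a}(2P+R))$ is $\C$ for $a=0$ and is zero for $a>0$. Suppose a nonzero section has order $m$ along a puncture, as a section of $\omega^{-a}$. Its leading coefficient is a nonzero section of $\psi^{m-a}$ on $\Sb$, where $\psi$ is the cotangent line at that puncture. Moving the puncture gives a covering family of complete curves on which $\psi$ has positive degree, so $m\ge a$. The section therefore belongs to $\omega(P+R)^{-a}$, which is trivial for $a=0$ and has negative degree on the fibers for $a>0$.
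\end{proof}

\subsubsection*{A derivation}

We now deform a spin curve in one odd direction at each of two points. In physics this is the insertion of two picture-changing operators \cite{VV,Wit}. The next proposition extends the description of the obstruction class in \cite{DW13} to stable punctured surfaces. We write $f_0$ for the restriction of a function $f$ to $\Sb$.

\begin{proposition}\label{delta}
There are a $\C$-linear map of sheaves $\delta\colon\OO^+_{\SM}\to\mc{E}$ and a constant $c\ne0$ such that
\[
\delta(ff')=f_0\,\delta f'+f_0'\,\delta f,\qquad \res(\delta f)=c\,df_0 .
\]
\end{proposition}

\begin{proof}
Let $T$ be the split superstack over $Y_2\setminus\{z_1=z_2\}$ with structure sheaf $\bigwedge(F_1\oplus F_2)$, and let $\eta_a$ be a local generator of $F_a$. Let $\Sigma_0/T$ be the pullback of the universal family over $\Sb$. The residue at $z_a$ trivializes $(\mc{A}^-(z_a)/\mc{A}^-)\otimes F_a$. Lift its unit section, near $z_a$, to a section $v_a$ of $\mc{A}^-(z_a)\otimes F_a$. Then $v_a$ is an even superconformal vector field, linear in $\eta_a$, and $1+v_a$ is an automorphism of a punctured neighborhood of $z_a$ in $\Sigma_0$.

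Define $\Sigma/T$ by replacing $\OO_{\Sigma_0}$ with $(1+v_a)\OO_{\Sigma_0}$ near $z_a$, for $a=1,2$, and transporting the superconformal structure and the punctures by $1+v_a$. Another lift has the form $v_a+w$ with $w$ regular and linear in $\eta_a$, and $1+v_a+w=(1+v_a)(1+w)$. Thus $\Sigma$ is a globally defined family of stable super Riemann surfaces, also where $z_a$ meets a puncture. Let $\Phi\colon T\to\SM$ classify it. Since $\OO_T^+=\OO\oplus B$, we may define $\delta$ by
\[
\Phi^*f=q^*f_0+\delta f .
\]
The Leibniz rule is clear. The construction is symmetric in the two points and $\eta_1\eta_2=-\eta_2\eta_1$, so $\delta f$ is alternating.

It remains to find the pole of $\delta f$ at a general point of the diagonal. We work analytically in a disc containing $z_1$ and $z_2$, with superconformal coordinates $(z\,|\,\theta)$. Put
\[
G(h)=h(\partial_\theta-\theta\partial_z),\qquad V(h)=h\partial_z+\tfrac12h'\theta\partial_\theta,
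\]
so that $[G(h_1),G(h_2)]=-2V(h_1h_2)$. Up to a constant normalization, $v_a=\eta_aG(h_a)$ with $h_a=(z-z_a)^{-1}$. Writing $V_a=V(h_a)$ and $\epsilon=\eta_1\eta_2/(z_1-z_2)$, we find $\frac12[v_1,v_2]=\epsilon(V_1-V_2)$. The automorphism $\gamma=\exp(v_1+v_2+\epsilon(V_1+V_2))$ therefore satisfies
\[
e^{-v_1}\gamma=\exp(v_2+2\epsilon V_2),\qquad e^{-v_2}\gamma=\exp(v_1+2\epsilon V_1).
\]
These are regular at $z_1$ and at $z_2$, respectively. Hence $\Sigma$ is obtained from $\Sigma_0$ by regluing the whole disc along an annulus by $\gamma$.

If we treat $\epsilon$ as an independent parameter with $\epsilon^2=\epsilon\eta_a=0$, this regluing is holomorphic across $z_1=z_2$. The derivative of $f$ in the direction $\epsilon$ is the Serre duality pairing of the quadratic differential $df_0=\varphi(z)\,dz^2$ with $(h_1+h_2)\partial_z$. Thus
\[
\delta f=\pm\frac{\varphi(z_1)+\varphi(z_2)}{z_1-z_2}\,\eta_1\eta_2+(\text{holomorphic}).\qedhere
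\]
\end{proof}

\section{Configurations of Ramond Punctures}\label{config}

In this section $C$ is a fixed smooth curve. For a finite set $Z\subset C$, let $\mc{I}_Z\subset\OO_{C^s}$ be the ideal of the reduced locus where some four coordinates equal one and the same point of $Z$.

\begin{lemma}\label{ideal}
Let $M$ be a line bundle on $C$ with $H^0(M(-Z))=0$, and let $h=h^0(M)$. Then $M^{\boxtimes s}\otimes\mc{I}_Z$ has no $H^0$ if $s>3h$, and no $H^1$ if $s>3h+4$.
\end{lemma}

\begin{proof}
Choose $A\subset Z$ with $|A|=h$ and $H^0(M(-A))=0$. Near a point of $C^s$, take a local equation $u_i$ of $\{x_i\in A\}$ for each coordinate that lies in $A$. Then $\mc{I}_A$ is generated by the monomials in the $u_i$ that omit at most three of the variables belonging to each point of $A$. Filter it by the total number $m\le3h$ of omitted variables. The $m$th quotient is a direct sum, over strata $C^{s-m}$ on which $m$ coordinates are fixed in $A$, of the sheaves $\OO(-A)^{\boxtimes(s-m)}$. By the K\"unneth formula,
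\[
H^i(M^{\boxtimes s}\otimes\mc{I}_A)=0\qquad\text{for }i<s-3h .
\]
As $\mc{I}_Z\subset\mc{I}_A$, this gives the first assertion. Restriction to the loci where four coordinates equal a point of $Z\setminus A$ embeds $\mc{I}_A/\mc{I}_Z$ in a sum of copies of the ideal $\mc{I}_A$ of $C^{s-4}$. So $M^{\boxtimes s}\otimes\mc{I}_A/\mc{I}_Z$ has no sections if $s-4>3h$, which gives the second.
\end{proof}

\subsubsection*{Admissible functions}

\begin{definition}[Admissible Function]
Let $Z,Q\subset C$ be disjoint finite sets. An \emph{admissible function} of $s$ variables on $(C,Z,Q)$ is a multivalued holomorphic function $\beta$ on $\Conf_s(C\setminus(Z\cup Q))$ such that
\begin{enumerate}
\item the monodromy of $\beta$ factors through the total class of the trajectories in $H_1(C\setminus(Z\cup Q),\Z/2)$, and a small loop around a point of $Z$ acts by $-1$;
\item $\beta$ has order $\ge0$ along $x_i=x_j$ and along $x_i\in Q$, and order $\ge-1/2$ along $x_i\in Z$;
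\item $\beta$ has order $\ge-3/2$ along the exceptional divisor of the blowup of any locus where four variables equal a point of $Z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{admissible}
Let $C$ have genus $g'$, and let $Z$ consist of $k\ge1$ points that are general for the given $(C,Q)$. If there is a nonzero admissible function of $s$ variables, then
\[
s\le3\max(0,\lfloor k/2\rfloor-g'+1).
\]
\end{lemma}

\begin{proof}
Passing to a linear combination of branches, we may assume that $\beta$ transforms by a character $\chi$. Let $M_\chi$ be the line bundle on $C$ of functions with monodromy $\chi$ and with order $\ge-1/2$ on $Z$ and $\ge0$ elsewhere. Then $M_\chi^2\cong\OO(Z-Q')$ for some $Q'\subset Q$, and $\beta$ is a section of $M_\chi^{\boxtimes s}$. A local generator of this bundle has order $-2$ along the divisors in condition 3, so $\beta$ is a section of $M_\chi^{\boxtimes s}\otimes\mc{I}_Z$.

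If $k\ge g'$, then $M_\chi$ is a general line bundle of its degree. If $k<g'$, then $h^0(\OO(Z))=1$, and the divisor $D$ of a section of $M_\chi$ would satisfy $2D+Q'=Z$, which is impossible. In either case
\begin{equation}\label{hzero}
h^0(M_\chi)\le\max(0,\lfloor k/2\rfloor-g'+1).
\end{equation}
Since $\deg M_\chi<k$, Lemma \ref{ideal} applies.
\end{proof}

\subsubsection*{Sections of $B$ as functions}

Let $k$ be even. Fix distinct points $p_j,z_a\in C$ and local coordinates at the $z_a$, and put $Z=\{z_1,\dots,z_k\}$. In the notation of \eqref{cover}, a rational section $b$ of $B$ can be written as
\[
b=\beta\prod_a\ell_{z_a}dz_a,\qquad\text{so that}\qquad b^2=\beta^2\prod_adz_a^3 .
\]
This identifies $b$ with a function $\beta$ on the covering \eqref{cover} that changes sign with each $\ell_{z_a}$.

For $g\ge2$, let
\[
f\colon\Mb_{g,N+k}\longrightarrow\Mb_{g,n+k}
\]
forget the Ramond punctures, and let $X$ be its fiber over $(C,p,z)$. This is a smooth projective variety with a birational morphism to $C^r$. Let $D_{a,I}\subset X$ be the divisor where $z_a$ and the $x_i$, $i\in I$, lie on a tail. Recall that $F^2=\omega^3(2P+R)$ on $\mc{C}^\circ$. It follows that $b$ is regular along the divisors of $Y_k$ corresponding to a prime divisor $D\subset X$ exactly when
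\begin{equation}\label{bounds}
\ord_D\beta\ \ge\ \begin{cases}-1/2&\text{if }D=D_{a,I},\ |I|=1,\\ -3/2&\text{if }D=D_{a,I},\ |I|\ge2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, for $|I|=1$ the spin curve stays smooth, and $b^2$ is allowed a simple pole at $z_a=x_i$. For $|I|\ge2$ the point $z_a$ lies on a tail of the spin curve, and $dz_a=\tau\,dw$, where $w$ is a coordinate on the tail and $\tau$ is a local equation of $D_{a,I}$.

Let $\mc{B}$ be the sheaf on $X$ of such functions $\beta$ satisfying \eqref{bounds}. It is a direct sum of line bundles $\mc{B}_\chi$, one for each character of $H_1(C\setminus Z,\Z/2)$ that is $-1$ on the small loops.

\begin{proposition}\label{fiber}
If the $z_a$ are general and $r>3\max(0,k/2-g+1)+4$, then $H^0(X,\mc{B})=H^1(X,\mc{B})=0$.
\end{proposition}

\begin{proof}
Let $\rho\colon X'\to C^r$ be the normalized blowup of the product of the ideals of the loci $x_i=x_j=z_a$. Consider a point at which $x_i=z_a$ exactly for $i\in T_a$. Near it, $X'$ is the product of a smooth factor and the toric varieties given by the barycentric subdivisions of the orthants $\mathbb{R}_{\ge0}^{T_a}$. The invariant divisors are the $D_{a,I}$ with $\emptyset\ne I\subset T_a$.

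The ideals become invertible on $X$, so there is a birational morphism $X\to X'$ of smooth varieties. At a general point of any of its exceptional divisors, no $x_i$ meets $Z$. Hence $\mc{B}_\chi$ is the pullback of the line bundle $\mc{B}'_\chi$ defined on $X'$ by \eqref{bounds}, and has the same cohomology. By Lemma \ref{ideal} and \eqref{hzero}, it suffices to show that
\[
\rho_*\mc{B}'_\chi=M_\chi^{\boxtimes r}\otimes\mc{I}_Z,\qquad R^1\rho_*\mc{B}'_\chi=0 .
\]

By the K\"unneth formula we may consider one orthant. For a monomial $\prod u_i^{e_i}$ with $e_i\in\frac12+\Z$, put $e_I=\sum_{i\in I}e_i$, and call $I$ \emph{bad} if $e_I$ violates \eqref{bounds}. There are no bad sets exactly when all $e_i\ge-1/2$ and at most three of them equal $-1/2$. This is the first formula.

By \cite[Theorem 9.1.3]{CLS}, the part of $H^1$ of weight $e$ is the reduced $H^0$ of the order complex of the bad sets. Let $J=\{i:e_i<0\}$. If $I$ is bad, so is $I\cap J$. Then $J$ is bad as well, because either $J=I\cap J$ or $e_J\le e_{I\cap J}-\frac12\le-2$. Thus every bad set is joined to $J$ through $I\supset I\cap J\subset J$. The complex is empty or connected, which gives the second formula.
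\end{proof}

\section{The Vanishing Theorem}\label{vanishing}

\begin{theorem}\label{vanish}
Let $g\ge2$.
\begin{enumerate}
\item If $r\ge6$, then $H^0(\Sb,\mc{E}_\infty)=H^1(\Sb,\mc{E}_\infty)=0$.
\item If $r\ge6n+20$, then $H^0(\Sb,\bigwedge^kE)=H^1(\Sb,\bigwedge^kE)=0$ for every even $k\ge4$.
\end{enumerate}
\end{theorem}

\noindent\emph{Plan of the proof.} We trivialize a cohomology class over the generic point of $\Mb_{g,n+k}$, and then show, one kind of divisor at a time, that the trivialization has no poles. Polar parts along the boundary are used in \cite{CN} for the opposite purpose, to show that a class is nonzero.

We prove both parts together, taking $k=2$ in the first. In the second we may assume $k\le\operatorname{rk}E$. Put $h=\max(0,k/2-g+1)$. Then $h=0$ in the first part and $h\le n/2+r/4$ in the second, so in both
\begin{equation}\label{room}
r>3h+4 .
\end{equation}

Write $Y=Y_k$ and $Y^{\mathrm{sm}}=q^{-1}(S)$. Every prime divisor of $Y$ lies over a prime divisor of $\Mb_{g,N+k}$. We call it \emph{horizontal} if it dominates $\Mb_{g,n+k}$, and \emph{vertical} otherwise. As $f$ is flat, a vertical divisor dominates a divisor of $\Mb_{g,n+k}$.

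\subsubsection*{Horizontal divisors}

The sheaves $\mc{B}$ form a vector bundle on $f^{-1}(\mc{M}_{g,n+k})$. By Proposition \ref{fiber} and \eqref{room}, it has no $H^0$ or $H^1$ over some dense affine open subset of $\mc{M}_{g,n+k}$. This proves the assertions about $H^0$.

Cover $\Sb$ by the preimages $U_\alpha$ of finitely many affine open subsets of the coarse space of $\Mb_{g,N}$. A class in $H^1$ is represented by a \v{C}ech cocycle $\xi_{\alpha\alpha'}$ for this cover. By the vanishing just noted,
\[
\xi_{\alpha\alpha'}=b_\alpha-b_{\alpha'},
\]
where $b_\alpha$ is a rational section of $B$ on $q^{-1}(U_\alpha)$ with no horizontal poles. By averaging, we may take the $b_\alpha$ to be alternating. Let $\beta_\alpha$ be the corresponding functions.

Call a prime divisor of $Y$ \emph{polar} if some $b_\alpha$ has a pole along it over $U_\alpha$; when $k=2$, the diagonal is not counted. Along a polar divisor, the order and the leading coefficient of the pole are independent of $\alpha$. It remains to show that there are no polar divisors.

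\subsubsection*{Vertical divisors of smooth curves}

\begin{lemma}\label{interior}
A polar divisor meeting $Y^{\mathrm{sm}}$ has the form $z_a=p_j$.
\end{lemma}

\begin{proof}
Let $D$ be a polar divisor meeting $Y^{\mathrm{sm}}$ and not of this form. The map from $Y^{\mathrm{sm}}$ to the $k$th fiber power of the universal curve over $\mc{M}_{g,n}$ is smooth with irreducible fibers. So $D$ is the preimage of a prime divisor there. Let $(C,p,z)$ be a general point of that divisor. Some $k-1$ of the $z_a$ are general on $C$. Either all the $z_a$ are distinct, or $k\ge4$ and exactly two of them coincide. Let $Z'$ be the set of those that are not repeated.

Consider the leading coefficient of the pole on the fiber over $(C,p,z)$. It is regular where the spin curve is smooth. It is also regular at the general points where some Ramond punctures collide with one another, with some $p_j$, or with a point of $Z'$, since no other polar divisor passes through these points. By \eqref{bounds} and the first paragraph of the proof of Lemma \ref{admissible}, we obtain a nonzero section of
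\[
M^{\boxtimes r}\otimes\mc{I}_{Z'},\qquad\text{where }M^2\cong\OO(z_1+\dots+z_k).
\]
Here a repeated point allows a simple pole in each variable and contributes no monodromy.

We have $H^0(M(-Z'))=0$. This is clear from the degree unless $k=4$ and, say, $z_1=z_2$. In that case $M(-Z')^2\cong\OO(2z_1-z_3-z_4)$ is nontrivial of degree zero.

We also have $h^0(M)\le h+1$. If $k\le g$, then $h^0(M^2)\le2$, so $h^0(M)\le1$. If $k>g$, then $\sum z_a$ is nonspecial, so the Abel map is smooth at this divisor, and $M$ moves in a family of codimension at most one in $\Pic^{k/2}(C)$. But the locus $h^0\ge h+2$ has codimension at least two, since it contains no component of the proper closed subset $h^0\ge h+1$ \cite[Chapter IV, Lemma 3.5]{ACGH}.

Lemma \ref{ideal} now gives $r\le3h+3$, contrary to \eqref{room}.
\end{proof}

\subsubsection*{Nodal curves}

Let $W$ be a boundary divisor of $\Mb_{g,n+k}$, with general member $C_0$. We define the $\beta_\alpha$ near $W$ using local coordinates at the $z_a$ on the universal curve over $\Mb_{g,n+k}$. The components $D$ of $f^{-1}(W)$ correspond to the ways of distributing the Ramond punctures over the components of $C_0$. Let $m_D$ be the largest order of a pole of the $\beta_\alpha$ along $D$, with $m_D=0$ if there is no pole.

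Call $D$ \emph{stable} if its general member remains stable when the $z_a$ are forgotten. In that case $b$ is regular over $D$ if and only if $\ord_D\beta\ge0$. Otherwise the general member of $D$ has a tail with at most one puncture $y$, and it maps to $Y^{\mathrm{sm}}$. There $F_a^2$ is generated by $dz_a^3/(z_a-y)^e$ with $e\le2$, so each $z_a$ on the tail contributes $(3-e)/2>0$ to the order of a generator of $B$. Hence
\begin{equation}\label{unstable}
\text{if $D$ is unstable and $b$ is regular at the image of its general point, then $\ord_D\beta>0$.}
\end{equation}

\begin{lemma}\label{nodal}
If $k=2$, assume that $C_0$ has no tail containing both $z_1$ and $z_2$. Suppose that $\mu=\max_Dm_D>0$. Then there is a $D$ with $m_D=\mu$ and the following property. If a component $C_i$ of the normalization of $C_0$ has genus $g_i$ and carries $k_i$ auxiliary points and $s_i$ Ramond punctures, then
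\[
s_i=0\quad\text{if }k_i=0,\qquad s_i\le3\max(0,\lfloor k_i/2\rfloor-g_i+1)\quad\text{if }k_i>0 .
\]
\end{lemma}

\begin{proof}
Restrict $f$ to a small general disc transverse to $W$, with coordinate $\tau$. The central fiber is reduced, and together with the horizontal boundary it is a normal crossing divisor. The functions $\tau^\mu\beta_\alpha$ satisfy \eqref{bounds} along the horizontal divisors and have no poles along the central fiber. By our assumption and \eqref{unstable}, the differences $\beta_\alpha-\beta_{\alpha'}$ have no poles along the central fiber either. So on a component $D$ with $m_D=\mu$, the limits of the $\tau^\mu\beta_\alpha$ glue to a nonzero multivalued function $\beta$.

Let the Ramond punctures on $C_i$ move, and fix the others in general position. Let $Q\subset C_i$ consist of the NS punctures and the preimages of the node. Loops in $C_i\setminus(Z\cup Q)$ can be pushed into the nearby smooth fibers, so the monodromy of $\beta$ is that of an admissible function. The bounds \eqref{bounds} pass to the limit, because the divisors cross normally. Where a Ramond puncture runs into the node, $D$ meets another branch of the central fiber, along which $\tau^\mu\beta_\alpha$ has no pole. Thus $\beta$ is admissible on $(C_i,Z\cap C_i,Q)$. If $k_i>0$, Lemma \ref{admissible} gives the bound.

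If $k_i=0$ for some $i$, choose $D$ with $m_D=\mu$ and $s_i$ least. Suppose $s_i>0$, and move one Ramond puncture on $C_i$. We obtain a bounded holomorphic function with finitely many branches. It tends to zero at the node, because the adjacent component $D'$ has $m_{D'}<\mu$. The elementary symmetric functions of its branches are therefore constant and equal to zero, a contradiction.
\end{proof}

\begin{lemma}\label{zp}
No polar divisor meets $Y^{\mathrm{sm}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{interior}, we need only exclude $z_a=p_j$. Let $W$ be the divisor with a tail containing just $z_a$ and $p_j$. The divisor $z_a=p_j$ corresponds to the component $D$ with no Ramond puncture on the tail. A generator of $B$ has order $1/2$ there, so a pole of $b_\alpha$ gives $m_D\ge1/2$. Lemma \ref{nodal} then allows at most $3$ Ramond punctures on the tail and at most $3h$ on the other component. This contradicts \eqref{room}.
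\end{proof}

\begin{lemma}\label{both}
If $k=2$, a boundary divisor of $Y$ along which $z_1$ and $z_2$ lie on one tail is not polar.
\end{lemma}

\begin{proof}
Among the polar divisors of this kind, choose one, $D$, whose tail carries the most punctures. Let $m$ be the order of the pole. Starting from a general point of $D$, keep the tail and the pointed genus $g$ component fixed, and move the point of attachment along the latter. After a finite base change this gives a complete curve in $D$. The bundle $B^2$ is trivial on it, and $D$ has negative degree on it. The curve misses the diagonal. It meets other boundary divisors only where a further puncture joins the tail, and these are not polar. The leading coefficient of the pole is thus a nonzero regular section of $B(mD)$ on a curve where this bundle has negative degree, which is absurd.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{vanish}]
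Suppose there is a polar divisor. By Lemma \ref{zp}, every polar divisor lies over a stable component of some $f^{-1}(W)$. Let $\mu>0$ be the largest value of $m_D$ over all $W$ and all stable $D$, and fix a $W$ where it is attained.

If $k=2$, Lemma \ref{both} shows that $W$ satisfies the assumption of Lemma \ref{nodal}. By Lemma \ref{zp} and \eqref{unstable}, the unstable components over $W$ have $m_D=0$. So Lemma \ref{nodal} provides a stable $D$ with $m_D=\mu$.

If $C_0$ is irreducible, its normalization has genus $g-1$, and $r\le3h+3$. If $C_0$ is reducible and $k=2$, then at most one component is rational, and such a component carries at most one auxiliary point; the bounds give $r\le3$. Both conclusions contradict \eqref{room}.

Finally, let $k\ge4$ and $C_0=C_1\cup C_2$, with $n_i$ NS punctures on $C_i$. Choose a divisor of $Y$ over $D$ on which the order $\mu$ is attained. It dominates a boundary divisor of $\Sb$. Since $\mu$ was maximized over all positions of the $z_a$, the section $\tau^\mu b_\alpha$ of $\bigwedge^kE$ is regular at a general point of that boundary divisor, where $\tau$ is the smoothing parameter of the node. Its value is an element of $\bigwedge^kH^0(C_0,F)$ that does not vanish identically on $C_1^{k_1}\times C_2^{k_2}$. Modulo torsion, $F|_{C_i}$ is a line bundle of degree $3g_i-2+n_i+\lceil s_i/2\rceil>2g_i-2$. An alternating section in $k_i$ variables can be nonzero only if $k_i$ is at most the number of independent sections, so
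\[
k_i\le2g_i-1+n_i+\lceil s_i/2\rceil .
\]
By Lemma \ref{nodal}, $s_i\le\frac34(2n_i+s_i+3)$, that is, $s_i\le6n_i+9$. Adding the two inequalities gives $r\le6n+18$, contrary to the hypothesis.
\end{proof}

\section{The Picard Group}\label{picard}

\subsection{Genus at least two}

\begin{theorem}\label{extend}
Let $g\ge2$ and $r\ge6$. A line bundle on $\Sb$ extends to $\SM_{g,n,r}$ if and only if a positive power of it is tautological. Moreover, $H^1(\Sb,\bigwedge^2E)=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{vanish} and Lemma \ref{count},
\[
\dim H^1(\mc{E})=\dim H^0(\mc{E}_\infty/\mc{E})\le n+1 .
\]
By Proposition \ref{delta}, the formula $\delta\log u=\delta u/u_0$ defines a homomorphism $(\OO_{\SM}^+)^*\to\mc{E}$. The composition
\[
\Pic(\SM)\longrightarrow H^1(\mc{E})\xrightarrow{\ \res\ }H^1(\Olog)
\]
is a nonzero multiple of the Chern class of the restriction to $\Sb$. By Lemma \ref{top}, the images of $\Ber_1,\Psi_1,\dots,\Psi_n$ are independent. Hence $\res$ is injective on $H^1(\mc{E})$, and its image is spanned by these $n+1$ classes.

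The map $H^1(\bigwedge^2E)\to H^1(\mc{E})$ is injective, because $\mc{E}/\bigwedge^2E\subset\Olog$ has no global sections. Its composition with $\res$ is zero. Therefore $H^1(\bigwedge^2E)=0$.

Suppose that a line bundle on $\Sb$ extends. By the first paragraph and \eqref{residue}, its Chern class is a complex, and hence a rational, combination of tautological classes. As $H^1(\Sb,\OO)=0$, the group $\Pic(\Sb)$ embeds in $H^2(\Sb,\Z)$, so a positive power of the bundle is tautological. Conversely, tautological bundles extend, and the last group in \eqref{exp} is torsion-free. So a line bundle extends as soon as a positive power of it does.
\end{proof}

\begin{corollary}
Let $g\ge2$ and $r\ge6$. No nonzero power of the cotangent line at a Ramond puncture extends to $\SM$. For $g\ge3$, the same is true of the determinant of the Hodge bundle. The universal Ramond divisor $\mc{R}_i\to\SM$, which has relative dimension $(0|1)$, has no section.
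\end{corollary}

\begin{proof}
The first two statements follow from Theorem \ref{extend}, from \eqref{grr}, and from the independence of the classes $\lambda$ and $\psi$ noted in the proof of Lemma \ref{top}. If $\sigma$ were a section of $\mc{R}_i$, then $\sigma^*\OO(-\mc{R}_i)$ would extend the cotangent line at $x_i$.
\end{proof}

\begin{theorem}\label{main}
Let $g\ge2$ and $r\ge6n+20$. Restriction identifies $\Pic(\SM_{g,n,r})$ with the group of line bundles on $\Sb$ that have a tautological positive power. This group is finitely generated, and $\Ber_1$, the $\Psi_j$, and the $\OO(\Delta_i)$ form a basis of $\Pic(\SM_{g,n,r})\otimes\Q$. Every global function on $\SM_{g,n,r}$ is constant.
\end{theorem}

\begin{proof}
By Theorems \ref{vanish} and \ref{extend}, the bundles $\bigwedge^kE$ have no $H^0$ or $H^1$ for any even $k\ge2$. Hence $H^0(\mc{N})=H^1(\mc{N})=0$. By \eqref{exp}, restriction is injective, and Theorem \ref{extend} describes its image. The image lies in the finitely generated group $H^2(\Sb,\Z)$, and the tautological generators are independent there by Lemma \ref{top} and \eqref{residue}. Even global functions are constant because $H^0(\mc{N})=0$. Odd ones vanish because the automorphism $-1$ of the spin structure acts by $-1$ on the odd exterior powers of $E$.
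\end{proof}

\subsection{Genus zero}

For $g=0$, the coarse space of $\Sb$ is $\Mb_{0,N}$, and $\Pic(\Sb)\otimes\Q$ is spanned by the boundary. By \eqref{exp}, every line bundle extends to $\SM$. The relations among the boundary divisors come from the units on $\mc{M}_{0,N}$, which modulo constants form a lattice of rank $N(N-3)/2$ generated by the cross-ratios \cite{Keel}.

We need one more remark about nodes. The ideal $(t)$ of Theorem \ref{fkp} depends only on the deformation of the node, since it cuts out the locus where this deformation is trivial. Indeed, suppose that the deformation is trivial over a local Artin superalgebra. By induction on the length, we may assume that $t$ lies in an ideal $I$ annihilated by the maximal ideal. Modulo $I$, the trivialization is an automorphism of the trivial deformation. This automorphism is the exponential of a vector field, so it lifts. We may therefore assume that it is the identity, and then $t=0$ by miniversality.

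\begin{theorem}\label{zero}
Let $r\ge8$. The $\OO(\Delta_i)$ are linearly independent in $\Pic(\SM_{0,n,r})$. The kernel of $\Pic(\SM_{0,n,r})\to\Pic(\Sb)$ is a complex vector space of dimension at least $N(N-3)/2$.
\end{theorem}

\begin{proof}
First, $H^0(\mc{E}_\infty)=0$. Indeed, fix general points $p_j,z_1,z_2$ on $\mathbb{P}^1$. The local computation \eqref{bounds} turns a nonzero section into a nonzero admissible function of $r$ variables, and Lemma \ref{admissible} gives $r\le6$.

Let $u$ be a unit on $\mc{M}_{0,N}$. Its divisor on $\Sb$ is the reduction of a combination $\sum m_i\Delta_i$, and $\OO(\sum m_i\Delta_i)$ defines a class $\nu(u)\in H^1(\mc{N})$. Let $u_1,u_2,\dots$ be a basis of the units modulo constants. Both assertions follow once we show that the $\nu(u_l)$ are linearly independent over $\C$.

On the charts of an \'etale cover, lift $u_l$ to a product $u_{l\alpha}$ of an even unit and a Laurent monomial in the parameters $t$ of the nodes. Up to sign, $\nu(u_l)$ is the class of the cocycle $\log(u_{l\alpha}/u_{l\alpha'})$. In the proof of Proposition \ref{delta}, the families $\Sigma$ and $\Sigma_0$ agree near the nodes. So $\Phi^*t$ is a multiple of $t_0$, and $\delta t/t_0$ is a regular section of $\mc{E}_1$. Thus $\delta\log u_{l\alpha}$ is a section of $\mc{E}_1$, with residue $c\,d\log u_l$.

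Suppose that $\sum c_l\nu(u_l)=0$, and write $\sum c_l\log(u_{l\alpha}/u_{l\alpha'})=w_\alpha-w_{\alpha'}$ with $w_\alpha\in\mc{N}$. The sections $\sum c_l\,\delta\log u_{l\alpha}-\delta w_\alpha$ glue to a global section of $\mc{E}_1$, which must vanish. Taking its residue gives $\sum c_l\,d\log u_l=0$, so all $c_l=0$.
\end{proof}

\begin{example}[Eight Ramond Punctures]
The superstack $\SM_{0,0,8}$ has dimension $(5|2)$, so $\mc{N}=\det E$. Put $y^2=\prod(z-x_i)$. Over the smooth locus, $E$ has the basis $dz^{3/2}/y$, $z\,dz^{3/2}/y$; compare the description of the odd moduli in genus zero by Ott and Voronov \cite{OV}. Thus $\det E$ agrees there with the pullback $A$ to $\Mb_{0,8}$ of the bundle $\OO(1,\dots,1)$ on the quotient $(\mathbb{P}^1)^8/\!\!/\mathrm{SL}_2$.

The two sections remain a basis when two or three punctures collide. When four collide at $z=0$, with smoothing parameter $\tau$, the first must be multiplied by $\tau^{1/2}$. So the direct image of $\det E$ on $\Mb_{0,8}$ is $A(-D)$, where $D$ is the disjoint union of the $35$ boundary divisors of type $4+4$. These are contracted in the quotient, so $A|_D$ is trivial.

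We have $h^0(A)=14$, the number of multilinear invariants of eight points. Also $H^1(A)=0$, because the quotient and the cone over it have rational singularities. Finally, $H^0(A(-D))\subset H^0(\mc{E}_\infty)=0$. Therefore $h^1(\mc{N})=35-14=21$, and
\[
\Pic(\SM_{0,0,8})\cong\Pic(\Sb)\oplus\C^{21}.
\]
\end{example}

\end{document}
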